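\documentclass{article}

\usepackage[authoryear]{natbib}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem,xspace,tikz}
\usepackage[noend]{algpseudocode}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\crefname{fact}{Fact}{Facts}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\efml}{\ensuremath{\mathrm{EF}^1_1}\xspace}
\newcommand{\problem}{\textsc{FairLottery}\xspace}
\newcommand{\fillalg}{\textsc{PriceFill}\xspace}

\title{Exact Ex-Ante Fairness Beyond Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery over allocations of indivisible goods should be fair in expectation and nearly fair in every outcome. For additive valuations, exact envy-freeness ex ante is compatible with envy-freeness up to one good (EF1) ex post. Beyond a few special classes, the best published guarantee that allocates all goods loses a factor of two ex ante and requires subadditivity.

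We obtain exact ex-ante fairness in two ways. For arbitrary monotone valuations, we show that some lottery over at most $n$ allocations is exactly envy-free ex ante and envy-free up to one good more-and-less ex post. Its bundles are intervals in any prescribed order of the goods, and among such lotteries the ex-post guarantee cannot be raised to EF1. For subadditive valuations, we compute in polynomial time a lottery that is exactly proportional and $1/2$-envy-free ex ante, and EF1 and $1/2$-EFX ex post. This raises the proportionality factor compatible with EF1 from about $1/2$ to the optimal value $1$ and keeps all previous guarantees. Whether exact envy-freeness and EF1 always hold in the same lottery remains open.
\end{abstract}

\section{Introduction}

Two heirs who inherit one painting cannot divide it fairly, but they can flip a coin. With many goods, a coin flip for the entire estate is a poor solution, since one heir leaves with nothing. \emph{Best-of-both-worlds} fairness therefore asks for a lottery that is fair \emph{ex ante}, in expectation, and approximately fair \emph{ex post}, in every outcome. For additive valuations, \citet{AFSV24} give a lottery that is envy-free ex ante and envy-free up to one good (EF1) ex post.

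Valuations are often not additive. A second car is worth less than the first, and a table is worth more with its chairs. Ex post, this causes no difficulty, as EF1 allocations exist for all monotone valuations \citep{LMMS04}. Ex ante it does. An agent's expected value is no longer determined by the probability with which she receives each good, so it does not suffice to choose a fair fractional allocation and implement it. The strongest general result is due to \citet{FMNP24}, who obtain EF1 and $1/2$-EFX ex post for subadditive valuations, but only $1/2$-envy-freeness ex ante. This leaves the following question: \emph{can a lottery that allocates all goods be exactly fair ex ante, and fair up to single goods ex post, when valuations are not additive?}

We answer it affirmatively, using two ideas from a recent paper on a different problem. \citet{GMS+25} design lotteries that distribute invitation letters for citizens' assemblies over cities. They describe a lottery by a stacked picture, in which one random vertical line determines the whole outcome. They also compute lotteries from a linear program over all admissible outcomes, for which they construct separation oracles for the dual. \Cref{fig:stack} shows what the first idea looks like for goods.

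\begin{figure}[t]
\centering
\begin{tikzpicture}[x=6cm,y=0.55cm]
\fill[teal!35] (0,0) rectangle (1,1);
\fill[teal!35] (0,1) rectangle (0.6,2);
\fill[orange!45] (0.6,1) rectangle (1,2);
\fill[orange!45] (0,2) rectangle (1,3);
\fill[orange!45] (0,3) rectangle (0.3,4);
\fill[blue!20] (0.3,3) rectangle (1,4);
\fill[blue!20] (0,4) rectangle (1,5);
\foreach \g in {1,...,5}{
  \draw (0,\g-1) rectangle (1,\g);
  \node[left] at (0,\g-0.5) {\small good $\g$};}
\draw[dashed,very thick] (0.45,-0.3) -- (0.45,5.3);
\node[below] at (0.45,-0.3) {$\rho$};
\node at (0.8,0.5) {\small piece 1};
\node at (0.8,2.5) {\small piece 2};
\node at (0.8,4.5) {\small piece 3};
\end{tikzpicture}
\caption{Five goods, cut at $1.6$ and $3.3$. The dashed line yields the bundles $\{1,2\}$, $\{3\}$, and $\{4,5\}$.}
\label{fig:stack}
\end{figure}

\paragraph{Our Results and Techniques}
We first insist on exact envy-freeness. For all monotone valuations, we show that it is compatible with ex-post \emph{envy-freeness up to one good more-and-less} (\efml), under which envy disappears after one good is added to the agent's own bundle and one is removed from the other (\Cref{thm:ef}). We apply a cake-cutting theorem to the agents' expected values in the stacked picture. Because all cuts are rounded by the same line, each bundle stays within one good of both its best and its worst realization. The resulting bundles are connected, and for connected bundles EF1 is impossible even with two submodular agents (\Cref{prop:tight}).

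We then insist on EF1. For subadditive valuations, we compute in polynomial time a lottery that has all the properties of the lottery of \citet{FMNP24} and is, in addition, exactly proportional (\Cref{thm:prop}). Their guarantee implies only an $n/(2n-1)$ fraction of the proportional share. Our separation oracle adds goods one at a time to bundles that nobody envies, and it maintains market prices for the bundles. It may run out of goods before the market clears. We show that it suffices for a single, carefully chosen agent to be content with the final prices.

\paragraph{Related Work}
Exact ex-ante envy-freeness with ex-post EF1 is known for additive valuations \citep{AFSV24}, multi-demand valuations \citep{HSV24}, and matroid-rank valuations \citep{BEF21}. \citet{KPV+25} allow goods to remain unallocated. They combine ex-post EFX with ex-ante $1/2$-envy-freeness for monotone valuations, and with ex-ante $1/2$-proportionality for subadditive valuations when few goods are left over. \citet{BEF22} and \citet{Feige26} study share-based ex-post guarantees, and \citet{GS24} show that natural randomizations of envy-cycle elimination are not proportional. The notion \efml is due to \citet{BK19}. Relaxations that both add and remove a good are also used for lotteries with unequal entitlements, where the weighted version of EF1 is unattainable \citep{AGM23,HSV24}.

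Closest to our second result is the work of \citet{PV26}. They use duality and a stationary distribution to show that an envy-free lottery exists if every rescaling of the valuations has an admissible allocation that payments can make envy-free. We borrow their use of the stationary distribution in \Cref{lem:violated}. They also show that EF1 allocations of this kind need not exist for submodular valuations, which is why our oracle looks for a weaker certificate. The oracle combines envy-cycle elimination \citep{LMMS04} with the Hungarian method \citep{Kuhn55}, and its chains of displaced agents resemble those of \citet{CKMS21}.

Our first result belongs to a line of work that rounds solutions of continuous division problems, for instance to obtain connected EF1 allocations \citep{BCF+22,Igarashi23}, relaxations of EF1 without monotonicity \citep{BV25}, or subsidy bounds \citep{DS26}. The aim there is a single allocation, whereas we keep the rounding as the lottery. Rounding with one shared random number goes back to systematic sampling \citep{Madow49}.

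\section{The Theoretical Model}\label{sec:model}

There are $n\ge 2$ agents $N=[n]$ and $m$ goods $M=[m]$, where $[k]=\{1,\dots,k\}$. Each agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. All valuations are \emph{monotone}, meaning that $v_i(S)\le v_i(T)$ for $S\subseteq T$. A valuation is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. We write $v_i(g)$ for $v_i(\{g\})$. In statements about running time, values are integers in binary, accessed through value queries.

An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of all of $M$ into possibly empty bundles. It is \emph{connected} if each bundle is an interval of $[m]$. We call it
\begin{itemize}
\item \emph{EF1} if for all $i,j$ there is $H\subseteq A_j$ with $|H|\le1$ and $v_i(A_i)\ge v_i(A_j\setminus H)$;
\item \efml if for all $i,j$ there are $G\subseteq M$ and $H\subseteq A_j$ with $|G|,|H|\le1$ and $v_i(A_i\cup G)\ge v_i(A_j\setminus H)$;
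\item \emph{$1/2$-EFX} if $v_i(A_i)\ge\frac12 v_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$.
\end{itemize}
A \emph{lottery} is a distribution over allocations. It has a property \emph{ex post} if every allocation in its support does. It is \emph{ex-ante $\alpha$-envy-free} if $\E{v_i(A_i)}\ge\alpha\,\E{v_i(A_j)}$ for all $i,j$, where we omit $\alpha=1$. It is \emph{ex-ante proportional} if $\E{v_i(A_i)}\ge v_i(M)/n$ for all $i$.

The following instance will illustrate our constructions. Both valuations are coverage functions and hence submodular.
\begin{example}\label{ex:running}
There are two agents and three goods, with
\[
v_1(S)=3\cdot\ind{S\cap\{1,2\}\ne\emptyset}+2\cdot\ind{3\in S},\qquad
v_2(S)=2\cdot\ind{1\in S}+3\cdot\ind{S\cap\{2,3\}\ne\emptyset}.
\]
\end{example}

\Cref{sec:ef} treats ex-ante envy-freeness, and \Cref{sec:lp,sec:oracle} treat ex-post EF1. Proofs omitted from these sections are in \Cref{app:proofs}.

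\section{Ex-ante Envy-Freeness}\label{sec:ef}

Think of the interval $(0,m]$ as a cake in which good $g$ occupies $(g-1,g]$, and stack these unit intervals as in \Cref{fig:stack}. The vertical line at $\rho\in(0,1]$ meets good $g$ in the point $g-1+\rho$. Hence, for $0\le a\le b\le m$, the piece $(a,b]$ receives the goods
\[
I(a,b,\rho)=\{g\in M: a<g-1+\rho\le b\}.
\]
Let $c(x,\rho)=\lfloor x+1-\rho\rfloor$, so that $I(a,b,\rho)=\{c(a,\rho)+1,\dots,c(b,\rho)\}$. As $\rho$ grows, $c(x,\rho)$ changes at most once, and then it drops by one.

A piece can have two uncertain goods, one at each end. However, both ends move in the same direction, which gives the following property.

\begin{lemma}\label{lem:onegood}
For all $a\le b$ and $\rho,\rho'\in(0,1]$, we have $|I(a,b,\rho')\setminus I(a,b,\rho)|\le1$.
\end{lemma}
\begin{proof}
If $\rho'\ge\rho$, then $c(b,\rho')\le c(b,\rho)$ and $c(a,\rho')\ge c(a,\rho)-1$, so the only possible new good is $c(a,\rho)$. If $\rho'<\rho$, then $c(a,\rho')\ge c(a,\rho)$ and $c(b,\rho')\le c(b,\rho)+1$, so the only possible new good is $c(b,\rho)+1$.
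\end{proof}

It remains to place the cuts. We use the classical existence theorem for envy-free cake divisions, which does not require additivity.

\begin{fact}[\citealp{Stromquist80,Su99}]\label{fact:cake}
Let $W_1,\dots,W_n$ be continuous functions on $\{(a,b):0\le a\le b\le m\}$ with $W_i(a,a)=0$ and $W_i(a,b)>0$ for $a<b$. Then there are cuts $0=x_0\le x_1\le\dots\le x_n=m$ and a permutation $\sigma$ of $[n]$ such that $W_i(x_{\sigma(i)-1},x_{\sigma(i)})\ge W_i(x_{k-1},x_k)$ for all $i,k$.
\end{fact}

\begin{theorem}\label{thm:ef}
For all monotone valuations, there is a lottery over at most $n$ connected allocations that is ex-ante envy-free and ex-post \efml.
\end{theorem}
\begin{proof}
Let $V_i(a,b)=\int_0^1 v_i(I(a,b,\rho))\,d\rho$. Moving $a$ or $b$ by $\delta$ changes $I(a,b,\rho)$ only for a set of $\rho$ of measure at most $\delta$, so $V_i$ is continuous. Moreover, $V_i\ge0$ and $V_i(a,a)=0$. Thus \Cref{fact:cake} applies to $V_i(a,b)+\varepsilon(b-a)$ for every $\varepsilon>0$. Take a sequence $\varepsilon\to0$ along which the permutation is constant and the cuts converge. In the limit, we obtain $x$ and $\sigma$ with
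\begin{equation}\label{eq:cake}
V_i(x_{\sigma(i)-1},x_{\sigma(i)})\ge V_i(x_{k-1},x_k)\qquad\text{for all } i,k.
\end{equation}

Draw $\rho\in(0,1]$ uniformly and give agent $i$ the bundle $A_i(\rho)=I(x_{\sigma(i)-1},x_{\sigma(i)},\rho)$. Each point $g-1+\rho$ lies in exactly one piece, so this is a connected allocation. Each of the $n-1$ inner values $c(x_k,\rho)$ changes at most once as $\rho$ grows, so at most $n$ allocations occur. By the definition of $V_i$, inequality \eqref{eq:cake} says that the lottery is ex-ante envy-free.

Now fix an outcome $\rho$ and agents $i,j$. Let $\rho^+$ maximize $v_i(A_i(\cdot))$ and let $\rho^-$ minimize $v_i(A_j(\cdot))$. Set
\[
G=A_i(\rho^+)\setminus A_i(\rho),\qquad H=A_j(\rho)\setminus A_j(\rho^-).
\]
By \Cref{lem:onegood}, $|G|,|H|\le1$. Since $A_i(\rho)\cup G\supseteq A_i(\rho^+)$ and $A_j(\rho)\setminus H\subseteq A_j(\rho^-)$, monotonicity gives
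\begin{equation}\label{eq:chain}
v_i(A_i(\rho)\cup G)\ \ge\ \E{v_i(A_i)}\ \ge\ \E{v_i(A_j)}\ \ge\ v_i(A_j(\rho)\setminus H).
\end{equation}
Hence the outcome is \efml.
\end{proof}

The added good in \eqref{eq:chain} does not depend on $j$. For subadditive valuations, the lottery is also ex-ante proportional, since $\sum_j v_i(A_j)\ge v_i(M)$ in every outcome. By \eqref{eq:chain}, each agent then always receives her proportional share up to one good.

In \Cref{ex:running}, we can cut at $x_1=1.5$ and give agent 1 the right piece. Good 2 is then assigned by a coin flip, and each agent values her own bundle at $3.5$ and the other at $3$ in expectation. Neither outcome is EF1, and no connected lottery can repair this.

\begin{restatable}{proposition}{propTight}\label{prop:tight}
In \Cref{ex:running}, no lottery over connected EF1 allocations is ex-ante envy-free.
\end{restatable}

The proof of \Cref{thm:ef} relies on a fixed-point theorem. For a bounded number of agents, it can be made efficient.

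\begin{restatable}{proposition}{propConstant}\label{prop:constant}
For every fixed $n$, the lottery of \Cref{thm:ef} can be computed in polynomial time.
\end{restatable}

\section{The \problem Problem}\label{sec:lp}

We now turn to lotteries that are EF1 in every outcome, and we assume subadditive valuations from here on. Let $\mathcal{A}$ be the set of allocations that are both EF1 and $1/2$-EFX. \problem is the task of finding a lottery over $\mathcal{A}$ that is ex-ante proportional and ex-ante $1/2$-envy-free.

\begin{theorem}\label{thm:prop}
For subadditive valuations, \problem always has a solution supported on at most $n^2$ allocations, and such a solution can be computed in polynomial time.
\end{theorem}

Identical additive valuations show that no lottery can promise more than the proportional share. Subadditivity cannot be dropped either. If two agents value each of two goods at $1$ and the pair at $5$, then every EF1 allocation gives both of them value $1<5/2$.

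If $m\le n$, we split $M$ into $n$ bundles of size at most one and assign them by a uniformly random cyclic shift. This solves \problem, so we assume $m>n$ below.

As in \citet{GMS+25}, we introduce a variable $x_A$ for each admissible allocation. The ex-ante requirements concern the vector $d(A)\in\mathbb{R}^{n^2}$ with entries
\[
d_i(A)=v_i(A_i)-\tfrac1n v_i(M)\quad(i\in N),\qquad
d_{ij}(A)=v_i(A_i)-\tfrac12 v_i(A_j)\quad(i\ne j).
\]
For a family $\mathcal{F}\subseteq\mathcal{A}$, consider the following two systems, in which vector inequalities hold entrywise.
\begin{align*}
\textbf{Primal}(\mathcal{F}):&& &\sum_{A\in\mathcal{F}}x_A=1,\qquad \sum_{A\in\mathcal{F}}x_A\,d(A)\ge0,\qquad x\ge0.\\[.3em]
\textbf{Dual}(\mathcal{F}):&& &y\cdot d(A)\le-1\quad\text{for } A\in\mathcal{F},\qquad y\ge1.
\end{align*}

\begin{restatable}{lemma}{lemDuality}\label{lem:duality}
If $\textup{Dual}(\mathcal{F})$ is infeasible, then $\textup{Primal}(\mathcal{F})$ has a solution with at most $n^2$ nonzero entries. Given $\mathcal{F}$ as a list, it can be found in polynomial time.
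\end{restatable}

It therefore suffices to exhibit, for every $y\ge1$, an allocation $A\in\mathcal{A}$ with $y\cdot d(A)\ge0$. We do not need to maximize $y\cdot d(A)$. Instead, we look for an allocation with the following structure.

\begin{definition}\label{def:cert}
Let $A$ be an allocation and $u\in\mathbb{R}^n_{\ge0}$ a vector of \emph{thresholds}. Let $s_i=v_i(A_i)-u_i$ be the \emph{surplus} of agent $i$, and let $\bar s=\frac1n\sum_j s_j$. We say that $u$ \emph{certifies} $A$ if
\begin{enumerate}[label=(\roman*)]
\item $s_i\ge0$ for all $i$;\label{c:surplus}
\item each bundle $A_j$ is a single good with $v_i(A_j)-u_i\le s_j$ for all $i$, or it contains a good $g$ with $v_i(A_j\setminus\{g\})\le u_i$ and $v_i(g)\le u_i$ for all $i$;\label{c:bundles}
\item $\frac1n v_i(M)-u_i\le\bar s$ for all $i$.\label{c:average}
\end{enumerate}
\end{definition}

\Cref{sec:oracle} is devoted to the next statement.

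\begin{theorem}\label{thm:oracle}
For subadditive valuations with $m>n$, a certified allocation exists and can be computed in polynomial time.
\end{theorem}

The surpluses behave like prices. They cancel in the dual constraint once the valuations are scaled suitably.

\begin{lemma}\label{lem:violated}
Given $y\ge1$, one can find in polynomial time an allocation $A\in\mathcal{A}$ with $y\cdot d(A)\ge0$.
\end{lemma}
\begin{proof}
For $i\ne j$, let $\lambda_{ij}=y_{ij}+y_i/n>0$. The Markov chain with these transition rates is irreducible, so there is a positive vector $\pi$ with
\begin{equation}\label{eq:balance}
\sum_{j\ne i}\pi_i\lambda_{ij}=\sum_{j\ne i}\pi_j\lambda_{ji}\qquad\text{for all } i.
\end{equation}
For rational $y$, we find $\pi$ by solving this linear system, and we scale it so that all $w_i=1/\pi_i$ are integers. Apply \Cref{thm:oracle} to the valuations $v_i'=w_iv_i$, and let $A$, $u$, and $s$ be the resulting allocation, thresholds, and surpluses.

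Consider a bundle $A_j$ of the second kind in \ref{c:bundles}. Then $v_i'(A_j\setminus\{g\})\le u_i\le v_i'(A_i)$, and subadditivity gives $v_i'(A_j)\le2u_i\le2v_i'(A_i)$. Single goods never violate EF1 or $1/2$-EFX, and both properties are invariant under scaling. Hence $A\in\mathcal{A}$.

For both kinds of bundles, $v_i'(A_j)\le2u_i+s_j$. Together with \ref{c:surplus} and \ref{c:average}, this yields
\[
w_i\,d_{ij}(A)\ge s_i-\tfrac12s_j\ge s_i-s_j,\qquad
w_i\,d_i(A)\ge s_i-\bar s=\frac1n\sum_{j\ne i}(s_i-s_j).
\]
Therefore $y\cdot d(A)\ge\sum_{i\ne j}\pi_i\lambda_{ij}(s_i-s_j)$, and the right-hand side is zero by \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:prop}]
By \Cref{lem:violated}, $\text{Dual}(\mathcal{A})$ is infeasible. \Cref{lem:duality} then gives existence, also for real values.

For the algorithm, we use the ellipsoid method. Given a separation oracle for a rational polyhedron and a bound on the encoding length of its inequalities, it decides emptiness in oracle-polynomial time \citep[Theorem~6.4.1]{GLS93}. Our oracle returns a violated bound if some entry of $y$ is below $1$, and otherwise it returns the constraint from \Cref{lem:violated}. Let $\mathcal{F}$ be the polynomial-size family of allocations produced during the run. Every answer is also a valid answer for $\text{Dual}(\mathcal{F})$, so the same run shows that $\text{Dual}(\mathcal{F})$ is infeasible. We conclude by applying \Cref{lem:duality} to $\mathcal{F}$.
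\end{proof}

One outcome of this lottery has welfare at least $\frac1n\sum_i v_i(M)$. This improves the bound $\frac1{2n}\sum_i v_i(M)$ of \citet{BBS20} for EF1 allocations, and it is tight for identical additive valuations.

\section{A Separation Oracle from Prices}\label{sec:oracle}

Our algorithm, \fillalg, grows $n$ bundles and treats them as the objects of an assignment market. It only adds goods to bundles of price zero, which will give property~\ref{c:bundles}. After an addition, another agent may outbid the holder of the enlarged bundle. We then continue with one agent unmatched, in the hope that further additions restore a perfect matching.

The goods may run out before this happens. To prepare for this case, we always leave unmatched the agent $h$ whose threshold is furthest below her proportional share. We also keep a fallback matching in which every agent's surplus covers the bid of $h$ for her bundle. This will give property~\ref{c:average} for $h$, and hence for everyone.

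\paragraph{States and prices}
A \emph{state} consists of disjoint nonempty bundles $B_1,\dots,B_n$, the \emph{pool} of remaining goods, and thresholds $u$. We identify bundles with their indices. The \emph{price} of bundle $b$ is
\[
p_b=\max\Big\{0,\ \max_{i\in N}\big(v_i(B_b)-u_i\big)\Big\}.
\]
A pair $(i,b)$ is \emph{tight} if $v_i(B_b)-u_i=p_b$. Given an agent $h$, the pair is \emph{safe} if it is tight, or if $|B_b|\ge2$ and
\begin{equation}\label{eq:safe}
v_i(B_b)-u_i\ \ge\ \max\{0,\ v_h(B_b)-u_h\}.
\end{equation}
Tight pairs also satisfy \eqref{eq:safe}. A matching is tight or safe if all its pairs are.

The next two lemmas are standard facts about assignment markets. The first provides the initial state, and the second is used at the start of each phase.

\begin{restatable}{lemma}{lemSeed}\label{lem:seed}
One can compute in polynomial time a state with singleton bundles and a tight perfect matching, such that $v_i(g)\le u_i$ for all agents $i$ and all goods $g$ in the pool.
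\end{restatable}

\begin{restatable}{lemma}{lemReset}\label{lem:reset}
Given a state with a tight perfect matching $K$, one can weakly raise the thresholds in polynomial time so that $K$ stays tight and the following holds. For every agent $h$, some tight matching of $N\setminus\{h\}$ leaves a bundle of price zero unmatched.
\end{restatable}

\paragraph{The algorithm}
Within a phase, we maintain a tight matching $T$ of $N\setminus\{h\}$ and a safe perfect matching $K$. Let $R$ be the smallest set of bundles with two properties. It contains the bundle that $T$ leaves unmatched, and it contains $T(i)$ whenever an agent $i\ne h$ is tight to a bundle in $R$. Let $X=\{i\ne h:T(i)\in R\}$, so that $|R|=|X|+1$.

Each $b\in R$ is reached from the unmatched bundle by an alternating path of tight pairs. Shifting the agents along this path shows that
\begin{equation}\label{eq:free}
\text{for every } b\in R,\text{ there is a tight matching of } X \text{ onto } R\setminus\{b\}.
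\end{equation}
By \emph{freeing} $b$, we mean replacing the pairs of $X$ in $T$ by this matching.

\begin{center}
\hrule\vspace{.3em}
\begin{algorithmic}
\Procedure{PriceFill}{$v_1,\dots,v_n$}
\State compute a state and a tight perfect matching $K$ by \Cref{lem:seed}
\Loop \Comment{one phase}
  \State raise the thresholds by \Cref{lem:reset}
  \State choose $h$ maximizing $v_h(M)/n-u_h$
  \State let $T$ be a tight matching of $N\setminus\{h\}$ whose unmatched bundle has price zero
  \Loop
    \State compute $R$ and $X$
    \If{some $b\in R$ has $p_b=0$} \Comment{\textsc{Add}}
      \State free $b$ and move any good from the pool to $B_b$
      \State \textbf{if} $v_h(B_b)\ge u_h$ \textbf{then} $K\gets T\cup\{(h,b)\}$
      \State \textbf{if} the pool is empty \textbf{then return} $u$ and the allocation $A_i=B_{K(i)}$
    \ElsIf{$h$ is tight to some $b\in R$} \Comment{\textsc{Close}}
      \State free $b$, set $K\gets T\cup\{(h,b)\}$, and start the next phase
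    \Else \Comment{\textsc{Raise}}
      \State $\delta\gets\min\big(\{p_b:b\in R\}\cup\{p_b-v_i(B_b)+u_i:b\in R,\ i\in N\setminus X\}\big)$
      \State increase $u_i$ by $\delta$ for all $i\in X$, and repair $K$ as in \Cref{lem:invariant}
    \EndIf
  \EndLoop
\EndLoop
\EndProcedure
\end{algorithmic}\vspace{.3em}
\hrule
\end{center}

In \Cref{ex:running}, the algorithm may start from the bundles $\{1\}$ and $\{3\}$ with $u=(3,3)$ and $h=1$. It adds good 2 to the first bundle, whose price rises to $2$ because of agent 2. Agent 1 is no longer tight to this bundle, but the pair is safe, and the output is $(\{1,2\},\{3\})$.

The core of the analysis is that the fallback matching survives every step.

\begin{lemma}\label{lem:invariant}
Throughout a phase, $T$ is tight. Moreover, $K$ can be repaired in polynomial time in each \textsc{Raise} step so that it is always a safe perfect matching.
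\end{lemma}
\begin{proof}
Both statements hold at the start of a phase, when $K$ is tight. A \textsc{Close} step produces a tight perfect matching, as the next phase requires.

Consider an \textsc{Add} step at bundle $b$. Only pairs involving $b$ are affected, and $T$ does not use $b$, so $T$ stays tight. Afterwards, $|B_b|\ge2$. If now $v_h(B_b)\ge u_h$, then $(h,b)$ satisfies \eqref{eq:safe}, and $T\cup\{(h,b)\}$ is safe. Otherwise, the right-hand side of \eqref{eq:safe} is zero for $b$. The agent whom $K$ matches to $b$ valued it at her threshold or more before the step. By monotonicity she still does, so $K$ remains safe.

Consider a \textsc{Raise} step. All prices in $R$ are positive, and no agent outside $X$ is tight to a bundle in $R$. For $h$ this holds by the case distinction, and for the other agents by the definition of $R$. Hence $\delta>0$, and each price in $R$ is attained by an agent of $X$. By the choice of $\delta$, these prices fall by exactly $\delta$, so tight pairs in $X\times R$ stay tight. Each bundle outside $R$ is matched by $T$ to an agent outside $X$, so its price does not change. Thus $T$ stays tight.

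Every safe pair $(i,b)$ with $i\notin X$ stays safe as well. If it was tight, then $b\notin R$ and it stays tight. If it was not, then \eqref{eq:safe} is unaffected, since neither $u_i$ nor $u_h$ changes.

It remains to repair $K$. Set $i_0=h$ and $b_1=K(i_0)$. As long as $b_k\notin R$, let $i_k$ be the agent with $T(i_k)=b_k$, and let $b_{k+1}=K(i_k)$. All these agents lie outside $X$. They are distinct, because $K$ and $T$ are matchings and $T$ does not match $h$. Hence the sequence reaches some $b_\ell\in R$. We define the new matching as follows:
\begin{itemize}
\item the agents $i_0,\dots,i_{\ell-1}$ keep their bundles $b_1,\dots,b_\ell$ from $K$;
\item all other agents outside $X$ take their bundles from $T$;
\item the agents of $X$ are matched tightly onto $R\setminus\{b_\ell\}$, using \eqref{eq:free} before the raise.
\end{itemize}
The first two groups use exactly the bundles outside $R$ together with $b_\ell$, so this is a perfect matching. By the previous two paragraphs, all its pairs are safe after the raise.
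\end{proof}

\begin{proof}[Proof of \Cref{thm:oracle}]
We first bound the running time. Each phase begins with an \textsc{Add} step, and there are $m-n$ such steps in total. A \textsc{Raise} step preserves the tight pairs that define $R$. By the choice of $\delta$, it also creates a bundle of price zero in $R$, makes $h$ tight to a bundle in $R$, or enlarges $R$. So at most $n$ \textsc{Raise} steps occur in a row, and there are $O(mn)$ steps overall.

Thresholds never decrease. They start nonnegative by \Cref{lem:seed}, because the pool is nonempty, and they are at most $v_i(M)$ because $K$ is safe. For integer valuations they remain integers. Hence the algorithm runs in polynomial time.

We now check \Cref{def:cert} for the output. Property~\ref{c:surplus} follows from \eqref{eq:safe}.

For \ref{c:bundles}, suppose first that $A_j$ is a single good. Its pair in $K$ is safe and thus tight, so $s_j$ is its price. This gives $v_i(A_j)-u_i\le s_j$ for all $i$. Otherwise, let $g$ be the last good added to $A_j$. At that time $A_j\setminus\{g\}$ had price zero, and $g$ came from the pool. Since thresholds never decrease, $v_i(A_j\setminus\{g\})\le u_i$ and $v_i(g)\le u_i$ for all $i$.

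For \ref{c:average}, let $h$ be the agent chosen in the last phase. During this phase, $u_h$ was constant and the other thresholds did not decrease. So $h$ still maximizes $v_i(M)/n-u_i$. The final bundles partition $M$. Summing \eqref{eq:safe} over $K$ and using subadditivity, we obtain for every agent $i$ that
\[
\bar s\ \ge\ \frac1n\sum_{b\in[n]}\big(v_h(B_b)-u_h\big)\ \ge\ \frac{v_h(M)}n-u_h\ \ge\ \frac{v_i(M)}n-u_i.\qedhere
\]
\end{proof}

\section{Discussion}

We showed that exact ex-ante fairness does not depend on additivity. Envy-freeness is compatible with \efml for all monotone valuations, and proportionality is compatible with EF1 for all subadditive valuations.

Our results stop short of exact envy-freeness together with EF1, which remains open even for submodular valuations. By \Cref{prop:tight}, a positive answer would have to use disconnected bundles. By the example of \citet{PV26}, it could not rely only on allocations that payments can make envy-free. We also do not know whether the factor $1/2$ for ex-ante envy in \Cref{thm:prop} can be improved, or whether the guarantees of \Cref{thm:ef} can be reached in polynomial time when $n$ is part of the input.

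\appendix
\section{Missing Proofs}\label{app:proofs}

\propTight*
\begin{proof}
Both agents value every pair of goods positively, so giving all goods to one agent violates EF1. Agent 1 cannot hold $\{3\}$ against $\{1,2\}$, since she values good 3 at $2$ and each of the other goods at $3$. Symmetrically, agent 2 cannot hold $\{1\}$ against $\{2,3\}$. The only remaining connected allocations are $(\{1,2\},\{3\})$ and $(\{1\},\{2,3\})$. In both,
\[
\big(v_1(A_1)-v_1(A_2)\big)+\big(v_2(A_2)-v_2(A_1)\big)=-1.
\]
Under ex-ante envy-freeness, this quantity would have nonnegative expectation.
\end{proof}

\propConstant*
\begin{proof}
We may assume $m\ge1$. Write each inner cut as $x_k=z_k+\varphi_k$ with $z_k\in\{0,\dots,m-1\}$ and $\varphi_k\in[0,1]$. Enumerate the integers $z_k$, the order of the numbers $\varphi_k$, and the permutation $\sigma$. There are at most $m^{n-1}(n-1)!\,n!$ choices.

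Fix a choice that is consistent with $x_1\le\dots\le x_{n-1}$. The numbers $\varphi_k$ split $(0,1]$ into $n$ intervals, whose lengths are affine in $\varphi$. On each interval, all bundles are constant and determined by the choice, because $c(x_k,\rho)=z_k+\ind{\rho\le\varphi_k}$. So every $V_i(x_{k-1},x_k)$ is affine in $\varphi$, with coefficients given by value queries. Thus \eqref{eq:cake}, the bounds on $\varphi$, the order of the $\varphi_k$, and the order of the cuts form a linear system. By the proof of \Cref{thm:ef}, one of these systems is feasible, and any solution gives the desired lottery.
\end{proof}

\lemDuality*
\begin{proof}
The family $\mathcal{F}$ is nonempty, since otherwise $y=1$ would be dual feasible. Suppose that the primal is infeasible. Then the convex hull of $\{d(A):A\in\mathcal{F}\}$ is compact and disjoint from the nonnegative orthant. Strict separation gives $y\ge0$ with $y\cdot d(A)<0$ for all $A\in\mathcal{F}$. As $\mathcal{F}$ is finite, these inequalities survive a small increase of all entries of $y$. A large multiple of the perturbed vector is dual feasible, a contradiction.

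Now maximize a free variable $t$ subject to $\sum_Ax_A=1$, $x\ge0$, and the condition that every entry of $\sum_Ax_Ad(A)$ is at least $t$. The optimum is nonnegative, and an optimal vertex can be found in polynomial time. At a vertex, $|\mathcal{F}|+1$ linearly independent constraints hold with equality. Only $n^2+1$ constraints are not of the form $x_A\ge0$, so at most $n^2$ entries of $x$ are nonzero.
\end{proof}

\lemSeed*
\begin{proof}
Compute a maximum-weight matching that assigns exactly one good to each agent, with weights $v_i(g)$, together with an optimal dual solution. For integer values, the Hungarian method returns an integral one. The dual consists of numbers $u_i$ and $q_g\ge0$ with $u_i+q_g\ge v_i(g)$ for all $i,g$. By complementary slackness, equality holds on matched pairs, and $q_g=0$ for unmatched goods.

Let the matched goods be the bundles and the other goods the pool. The price of a bundle $\{g\}$ is $q_g$, so the matching is tight. For a good $g$ in the pool, $v_i(g)\le u_i+q_g=u_i$.
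\end{proof}

\lemReset*
\begin{proof}
Form a directed graph on the bundles. For each agent $i$ and bundle $b$, it has an arc from $K(i)$ to $b$ of weight $v_i(B_b)-v_i(B_{K(i)})$. Since $K$ is tight, this weight is at most $p_b-p_{K(i)}$. So no cycle has positive weight, and every walk ending in $b$ has weight at most $p_b$.

Let $q_b$ be the maximum weight of a walk ending in $b$, where the walk without arcs has weight zero. Then $0\le q_b\le p_b$, and $q$ can be computed by the Bellman--Ford algorithm. Set $u_i'=v_i(B_{K(i)})-q_{K(i)}$, which is at least $u_i$. For all $i$ and $b$,
\begin{equation}\label{eq:reset}
v_i(B_b)-u_i'=q_{K(i)}+v_i(B_b)-v_i(B_{K(i)})\le q_b,
\end{equation}
with equality for $b=K(i)$. Hence the prices under $u'$ are $q$, and $K$ is tight.

Given $h$, let $b_0,\dots,b_\ell=K(h)$ be a simple path of weight $q_{K(h)}$. Each prefix has maximum weight among the walks with its endpoint. Therefore $q_{b_0}=0$, and \eqref{eq:reset} holds with equality along every arc of the path. Remove $h$ from $K$, and move the agent matched to $b_{k-1}$ to $b_k$ for each $k\in[\ell]$. The result is a tight matching of $N\setminus\{h\}$ that leaves $b_0$ unmatched.
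\end{proof}

\end{document}
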